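# Plancherel formula for Berezin kernel representations: unequal parameters, exceptional groups, exterior powers

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Kernel representations.** Suppose that a Riemannian symmetric space $G/K$ is a real form of a bounded symmetric domain $\widetilde G/\widetilde K$. Restricting a unitary highest weight representation from $\widetilde G$ to $G$, one gets a *kernel representation*. Neretin [N1] found its Plancherel measure in the scalar-valued case, for the ten series of matrix balls and all unitary values of one parameter $\alpha$. We extend his theorem in four directions.

1. *Unequal parameters.* For Hermitian $G$, the scalar-valued kernel representations are tensor products of a holomorphic and an antiholomorphic representation, with independent parameters $\alpha,\beta$. We decompose them for every simple Hermitian $G$, including $E_6$ and $E_7$, and for **all** unitary pairs $(\alpha,\beta)$.
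2. *Exceptional real forms.* The same formula covers $\mathrm{Sp}(2,2)$ and $F_{4(-20)}$ in $E_{6(-14)}$, and $\mathrm{SU}^*(8)$ in $E_{7(-25)}$, for all unitary $\alpha$.
3. *Reduction of rank.* At every discrete Wallach point the measure is identified with an explicit measure of the same kind in fewer variables.
4. *Vector-valued kernels.* For $\mathrm{SO}(p,q)\subset \mathrm U(p,q)$, $p<q$, we find the Plancherel measure when the lowest type is an exterior power $\wedge^k\mathbb C^p$, again on the whole unitary range.

Items 1–3 form Theorem 2.1, and item 4 is Theorem 2.4. The underlying expansion is also proved for Heckman–Opdam functions with real multiplicities (Theorem 2.3). Arbitrary lowest types are not treated here.

**0.2. Bibliographical comments.** For large parameters, the scalar formula is due to Berezin and Unterberger–Upmeier [UU] ($\alpha=\beta$), to Zhang [Z1] and Neretin [N2] ($\alpha\ne\beta$), and to [N2], [DP], [Z2] (real forms).

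For small parameters, besides [N1], [N3], there are results in rank one [DH], [EHPRZ], [Se1], for minimal representations [Z3], [Se2], [MO], and for symmetric cones [MS]. Some discrete components in higher rank were found in [Z5]. At discrete Wallach points, a reduction to a smaller group is provided by Howe duality when a dual pair is available (see [Sa]), and by [DS] in a stable range. As far as we know, no complete formula in higher rank was available for $\alpha\neq\beta$, for exceptional groups, or for the vector-valued series above.

Continuation in the parameter by residues is the method of [N1]. Related residue calculations appear in [St] and [HOS]. The role of continuous dual Hahn measures in this subject is known from [Z3], [N3]. What we add is to continue the *moments* of the measure. They are symmetric polynomials in three parameters, and this reduces all scalar cases to continuation in a single parameter.

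**0.3. Contents.** Section 1 fixes notation and lists the results we quote. The theorems are stated in Section 2. Section 3 introduces the moments. Section 4 contains the analytic continuation and the reduction of rank. In Section 5 we show that the moments determine the measure, which also proves unitarity of the representations that occur. Section 6 treats exterior powers.

## 1. Preliminaries

We write $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$ and $(x)_u=x(x+1)\cdots(x+u-1)$. The group of signed permutations of $n$ coordinates is $W_n$, and $\Delta(t)=\prod_j\cosh t_j$.

### A. Scalar-valued kernel representations

**1.1. Three families.** Consider an irreducible bounded symmetric domain of rank $\tilde r$, with Peirce constant $d$ and generic norm $h(z,w)$. The kernel $h(z,w)^{-\alpha}$ is positive definite exactly on the *Wallach set* [FK]
$$\{0,\tfrac d2,\dots,(\tilde r-1)\tfrac d2\}\cup\bigl((\tilde r-1)\tfrac d2,\infty\bigr).\tag{1.1}$$
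It then defines a unitary representation $\widetilde T_\alpha$ of the simply connected group of the domain.

In families I and II below, $G$ is the connected subgroup with the indicated Lie algebra, and $T=\widetilde T_\alpha|_G$. In family H, the domain is $G/K$ itself, $G$ is simply connected, and $T=\widetilde T_\alpha\otimes\overline{\widetilde T_\beta}$.

Let $r$ be the rank of $G/K$. The restricted roots are among $\pm t_i\pm t_j$, $\pm t_j$, $\pm2t_j$, with multiplicities $2\theta,m_1,m_2$. Put
$$C=\frac{\dim G/K}{2r}=\frac{1+m_1+m_2}{2}+(r-1)\theta .$$
In the table $p\le q$ and $N\ge3$, and $\mathfrak{so}(1,1)$ is omitted. For $r=1$ the table defines $\theta$.

| family | Lie algebras | $r$ | $\theta$ | $C$ |
|---|---|---|---|---|
| I | $\mathfrak{so}(p,q)\subset\mathfrak{su}(p,q)$ | $p$ | $1/2$ | $q/2$ |
| I | $\mathfrak{so}(N,\mathbb C)\subset\mathfrak{so}^*(2N)$ | $\lfloor N/2\rfloor$ | $1$ | $N-r-1/2$ |
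| I | $\mathfrak{sp}(2,2)\subset\mathfrak e_{6(-14)}$ | $2$ | $3/2$ | $4$ |
| I | $\mathfrak{su}^*(8)\subset\mathfrak e_{7(-25)}$ | $3$ | $2$ | $9/2$ |
| II | $\mathfrak{sp}(p,q)\subset\mathfrak{su}(2p,2q)$ | $p$ | $2$ | $2q$ |
| II | $\mathfrak{sp}(2r,\mathbb C)\subset\mathfrak{sp}(4r,\mathbb R)$ | $r$ | $1$ | $r+1/2$ |
| II | $\mathfrak{so}(1,N)\subset\mathfrak{so}(2,N)$ | $1$ | $N-2$ | $N/2$ |
| II | $\mathfrak f_{4(-20)}\subset\mathfrak e_{6(-14)}$ | $1$ | $6$ | $8$ |
| H | $\mathfrak{su}(p,q)$ | $p$ | $1$ | $q$ |
| H | $\mathfrak{sp}(2r,\mathbb R)$ | $r$ | $1/2$ | $(r+1)/2$ |
| H | $\mathfrak{so}^*(2N)$ | $\lfloor N/2\rfloor$ | $2$ | $2N-2r-1$ |
| H | $\mathfrak{so}(2,N)$ | $2$ | $N/2-1$ | $N/2$ |
| H | $\mathfrak e_{6(-14)}$ | $2$ | $3$ | $8$ |
| H | $\mathfrak e_{7(-25)}$ | $3$ | $4$ | $9$ |

The next table records the standard structure data ([L], [Z2]) and defines numbers $A,B,l$.

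| family | $\tilde r$ | $d$ | $m_2$ | $A$ | $B$ | $l$ |
|---|---|---|---|---|---|---|
| I | $r$ | $4\theta$ | $0$ | $\alpha/2$ | $(\alpha+1)/2$ | $0$ |
| II | $2r$ | $\theta$ | $\theta+1$ | $\alpha$ | $\alpha-\theta/2$ | $0$ |
| H | $r$ | $2\theta$ | $1$ | $\alpha$ | $\beta$ | $\alpha-\beta$ |

Define $a,b,c$ by
$$(a+b,\ a+c,\ b+c)=(A,B,C)-(r-1)\theta\cdot(1,1,1).\tag{1.2}$$
In all three families
$$4c-2=m_1-2l,\qquad 2b-2c+1=m_2+2l.\tag{1.3}$$

*Remark.* The only real forms missing from the table are the symmetric cones and $\mathrm{SO}(1,p)\times \mathrm{SO}(1,q)\subset \mathrm{SO}(2,p+q)$. For them the matrix element defined below is square integrable on the whole half-line in (1.1), so the large-parameter formula already covers that half-line.

**1.2. The Plancherel measure.** Let $\Xi$ be the constant function $1$. It is a smooth vector on which $K$ acts by a character $\chi$, trivial if $l=0$. The matrix element $\mathcal B(g)=\langle T(g)\Xi,\Xi\rangle$ is given on the split torus by
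$$\mathcal B(t)=\Delta(t)^{\,l-2A}.\tag{1.4}$$
The translates of $\Xi$ are multiples of the kernel functions at the points of $G/K$, and $G/K$ is a uniqueness set for holomorphic functions. Hence $\Xi$ is cyclic.

Let $\Phi_s$, $s\in\mathbb C^r$, be the $\chi$-spherical function with Harish-Chandra parameter $\lambda=2s$, and let $\pi_s$ be the corresponding irreducible representation. By the Bochner–Godement theorem there is a unique probability measure $\nu$ on the positive definite $\Phi_s$ such that
$$\mathcal B=\int\Phi_s\,d\nu(s),\qquad\text{and then}\qquad T\simeq\int^\oplus\pi_s\,d\nu(s)$$
with multiplicity one; compare [N1, 1.14–1.15]. This $\nu$ is the *Plancherel measure*. Unitarity of $\pi_s$ forces $s$ to lie in
$$\mathcal S=\{s\in\mathbb C^r:\ \bar s\in W_rs\}.$$

We regard $\nu$ as a measure on $\mathcal S/W_r$. This needs a comment for $\mathfrak{so}(p,p)$, $\mathfrak{so}(2r,\mathbb C)$ and $\mathfrak{su}^*(8)$, whose Weyl groups have index 2 in $W_r$. The other coset is induced by an automorphism of $(G,K)$: conjugation by a reflection in the first two cases, the Cartan involution in the third. This automorphism preserves $\mathcal B$, hence $\nu$, so no information is lost.

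### B. Hypergeometric functions of type $BC$

**1.3. Notation.** Fix $\theta>0$ and $n\geq 1$. For $b,c\in\mathbb C$, give the roots $\pm t_i\pm t_j$, $\pm t_j$, $\pm 2t_j$ on $\mathbb R^n$ the multiplicities
$$m_\gamma=2\theta,\quad 4c-2,\quad 2b-2c+1.\tag{1.5}$$
Let $\rho=\frac12\sum_{\gamma>0}m_\gamma\gamma$, and let $r_\gamma$ be the reflection in $\gamma$. The Cherednik operators
$$Y_j=\partial_j-\rho(e_j)+\sum_{\gamma>0}m_\gamma\,\gamma(e_j)\,(1-e^{-2\gamma})^{-1}(1-r_\gamma)$$
commute. For $f\in\mathbb C[s]^{W_n}$, let $\mathcal D_f$ be the restriction of $f(Y_1/2,\dots,Y_n/2)$ to invariant functions. For nonnegative multiplicities, $F_s(t)$ denotes the invariant analytic solution of $\mathcal D_fF_s=f(s)F_s$ with $F_s(0)=1$.

Put $v(y)=\Gamma(\theta\pm y)/\Gamma(\pm y)$, and define a positive measure on $(i\mathbb R)^n$ by
$$d\omega_n(s)=\frac1{2^nn!}\prod_{i<j}v(s_i+s_j)\,v(s_i-s_j)\prod_{j=1}^n\frac{ds_j}{2\pi i\,\Gamma(\pm2s_j)}.$$
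By $\omega_0$ we mean the unit mass on a point.

**1.4. Quoted results.**

**(F1)** ([HS, Part I, Ch. 5], [Sh]; see also [NP].) In the setting of 1.1, for each $f\in\mathbb C[s]^{W_r}$ there is $D_f\in U(\mathfrak g_{\mathbb C})^K$ with $D_f\Phi_s=f(s)\Phi_s$. Its $\chi$-radial part is $\Delta^{l}\circ\mathcal D_f\circ\Delta^{-l}$, where $\mathcal D_f$ has the multiplicities (1.3). Radial parts are polynomial in $l$, so the case of real $l$ follows from that of integer $l$.

**(F2)** ([O].) For nonnegative multiplicities, $F_s(t)$ is entire and $W_n$-invariant in $s$, continuous in the multiplicities, and satisfies $|F_s(t)|\le|W_n|^{1/2}e^{2|\operatorname{Re}s||t|}$. For imaginary $s$, its $t$-derivatives grow polynomially in $s$, locally uniformly in $t$. The Plancherel measure of the associated transform is a constant multiple of $\prod_j\Gamma(b\pm s_j)\Gamma(c\pm s_j)\,d\omega_n$.

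**(F3)** ([Z4, Theorem 3.2].) Let the multiplicities be positive and $A=a+b+(n-1)\theta>2b+2(n-1)\theta$. Then $\Delta^{-2A}$ is integrable, and its transform is a constant multiple of $\prod_j\Gamma(a\pm s_j)$.

**(F4)** (Gustafson's integral [G], with its fourth parameter sent to infinity.) For $a,b,c>0$, the integral of $\prod_j\Gamma(a\pm s_j)\Gamma(b\pm s_j)\Gamma(c\pm s_j)$ against $\omega_n$ equals
$$N_n=\prod_{j=0}^{n-1}\frac{\Gamma((j+1)\theta)}{\Gamma(\theta)}\,\Gamma(a+b+j\theta)\,\Gamma(a+c+j\theta)\,\Gamma(b+c+j\theta).$$

### C. Exterior powers

**1.5. The representations $T_{\alpha,k}$.** Let $G=\mathrm{SO}(p,q)$, $1\le k<p<q$, and $V=\wedge^k\mathbb C^p$. An element $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)$ of $\mathrm U(p,q)$ acts projectively on $V$-valued holomorphic functions on the matrix ball by
$$f(z)\mapsto\det(\mathsf a+z\mathsf c)^{-\alpha}\,\wedge^k\!\bigl((\mathsf a+z\mathsf c)^{T}\bigr)^{-1}f\bigl((\mathsf a+z\mathsf c)^{-1}(\mathsf b+z\mathsf d)\bigr).$$
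By [EHW], the irreducible highest weight module with lowest type $V$ arising here is unitary for
$$\alpha\in\{k,k+1,\dots,p-1\}\cup(p-1,\infty).\tag{1.6}$$
Let $T_{\alpha,k}$ be its restriction to $G$, with the scalar factor chosen positive at $z=0$. As in 1.2, $V$ is cyclic. The compression of $T_{\alpha,k}(g)$ to $V$ is
$$\Psi(g)=|\det\mathsf a|^{-\alpha}\wedge^k(\mathsf a^T)^{-1}.$$
Put $\psi_\alpha=\operatorname{tr}\Psi/\dim V$.

Let $\varepsilon_j=0$ for $j\le p-k$ and $\varepsilon_j=1$ for $j>p-k$. We call $\varepsilon_j$ the *colour* of $s_j$. The principal series induced from the character $\prod\operatorname{sgn}(\tau_j)^{\varepsilon_j}|\tau_j|^{2s_j}$ of $(\mathbb R^\times)^p\times\mathrm{SO}(q-p)$ contains $V$ once. Let $\Phi^k_s$ be the normalized trace of its compression to $V$. This function is invariant under $W_{p-k}\times W_k$, so its parameter is a collection of $p$ coloured numbers, up to order and signs.

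The restriction of $V$ to $\{\pm1\}^p$ is multiplicity free, and its characters form one Weyl group orbit. By the subquotient theorem, an irreducible representation containing $V$ contains it once and has some $\Phi^k_s$ as its normalized trace. Hence $T_{\alpha,k}$ is multiplicity free. Its Plancherel measure is the probability measure $\nu$ on the positive definite $\Phi^k_s$ with $\psi_\alpha=\int\Phi^k_s\,d\nu$.

## 2. Formulation of results

**2.1. The measures $\mu^n_{a,b,c}$.** Let $b,c>0$ and $a\in\mathbb R$. A *chain* of length $m$, $0\le m\le n$, is a sequence
$$x_j=a+(j-1)\theta+u_j,\qquad u_j\in\mathbb Z,\quad 0\le u_1\le\dots\le u_m .$$
It is *active* if $m=0$ or $\operatorname{Re}x_m<0$. Put $a_1=a$, $a_{j+1}=x_j+\theta$, and
$$g_j(s)=\Gamma(b\pm s)\Gamma(c\pm s)\prod_{i=1}^j\frac{(x_i^2-s^2)\,\Gamma(\theta-x_i\pm s)}{\Gamma(1-a_i\pm s)},\qquad E(x)=\prod_{j=1}^m\frac{-2x_j\,g_{j-1}(x_j)}{\Gamma(1-a_j\pm x_j)}.$$
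Define a measure on $\mathbb C^n/W_n$ by the finite sum
$$\int f\,d\mu^n_{a,b,c}=\sum_{x\ \text{active}}\frac{E(x)}{N_n}\int f(x,s)\prod_{j=1}^{n-m}\Gamma(a_{m+1}\pm s_j)\,g_m(s_j)\;d\omega_{n-m}(s).\tag{2.1}$$
For $n=0$ it is the unit mass. In the quotient $E(x)/N_n$ we use
$$\frac{\Gamma(b+x_j)}{\Gamma(a+b+(j-1)\theta)}=(a+b+(j-1)\theta)_{u_j}\qquad(j\le m),\tag{2.2}$$
and the same with $c$ in place of $b$. The quotient is then finite for all real $a$.

*Remark.* If also $a+b>0$ and $a+c>0$, then every term of (2.1) is a nonzero positive measure. Indeed, $a\le a_i\le x_i<x_j<0$ for $i<j$, so all gamma functions in $E(x)$ and $N_n$ have positive arguments. For real $y$ and imaginary $s$ we have $\Gamma(y\pm s)=|\Gamma(y+s)|^2$.

**2.2. The scalar-valued case.** Let $n$ be the least nonnegative integer such that $n\theta\in\{A,B,r\theta\}$. Delete one entry equal to $n\theta$ from the list
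$$A,\quad B,\quad C,\quad r\theta,$$
and call the remaining entries $X_1\le X_2\le X_3$. Define $a'\le b'\le c'$ and $y_1,\dots,y_{r-n}$ by
$$(a'+b',\ a'+c',\ b'+c')=(X_1,X_2,X_3)-(n-1)\theta\cdot(1,1,1),$$
$$y_j=\tfrac12(C-A-B)+\bigl(n+j-\tfrac{r+1}2\bigr)\theta .$$

**Theorem 2.1.** *Let $T$ belong to family I, II or H, with arbitrary parameters in the Wallach set. If $n\ge1$, then $a'+b'>0$. The Plancherel measure of $T$ is the image of $\mu^n_{a',b',c'}$ under the map*
$$(s_1,\dots,s_n)\mapsto(y_1,\dots,y_{r-n},s_1,\dots,s_n).$$
*In particular, $\pi_s$ is unitary for all $s$ in the support of this image.*

Thus, apart from the constant coordinates $y_j$, the measure depends only on $\theta$ and the unordered list $A,B,C,r\theta$. Its atoms correspond to the active chains of length $n$. Counting them gives the following.

**Corollary 2.2.** *If $n=0$, then $T$ is irreducible. If $n\ge1$, then $T$ has discrete spectrum if and only if*
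$$\delta:=\tfrac12\bigl(X_3-X_1-X_2-(n-1)\theta\bigr)>0,$$
*and in that case it has exactly $\binom{\lceil\delta\rceil+n-1}{n}$ irreducible subrepresentations.*

*Examples.* a) For $\mathrm{SU}(p,q)$ and $\alpha,\beta>p-1$, discrete spectrum occurs exactly when $\alpha+\beta<q-p+1$ or $|\alpha-\beta|>p+q-1$.

b) For $E_{7(-25)}$ and $(\alpha,\beta)=(8,4)$, the spectrum is the line $(-\frac32,\frac52,s)$, $s\in i\mathbb R$. The density is proportional to $|\Gamma(\frac52+s)\Gamma(\frac{11}2+s)\Gamma(\frac{13}2+s)/\Gamma(2s)|^2$.

c) For $\mathrm{SU}^*(8)\subset E_{7(-25)}$ and $\alpha=8$, we get $y_1=0$ and the measure $\mu^2_{1/2,\,2,\,2}$ with $\theta=2$.

d) At the first nonzero Wallach point we recover two known facts: irreducibility in family II [MO], and the criterion $q-p>2$ for discrete spectrum of $\mathrm{SO}(p,q)$ [Se2].

**2.3. Real multiplicities.**

**Theorem 2.3.** *Let the multiplicities (1.5) be nonnegative, with $\theta>0$ and $b>0$. For every real $A$, with $a=A-b-(n-1)\theta$,*
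$$\prod_{j=1}^n\cosh^{-2A}t_j=\int F_s(t)\,d\mu^n_{a,b,c}(s).$$

For the multiplicities of $\mathrm O(p,q)$, $p<q$, this is the expansion of [N1, Theorem 2.2].

**2.4. Exterior powers.** In the setting of 1.5 put
$$\theta=\tfrac12,\qquad a=\tfrac{\alpha+1}2-\tfrac{p+q}4,\qquad b=\tfrac{q-p}4,\qquad c=b+\tfrac12,\qquad v^*(y)=\frac{\Gamma(1\pm y)}{\Gamma(\frac12\pm y)}.$$
Consider $n_0$ variables of colour 0 and $n_1$ variables of colour 1. Let $\omega_{n_0,n_1}$ be $\omega_{n_0}\otimes\omega_{n_1}$ multiplied by $v^*(s_i+s_j)v^*(s_i-s_j)$ for each pair of variables of different colours.

Write $[u]\in\{0,1\}$ for the parity of $u$. A *coloured chain* is a sequence of integers $0\le\lambda_1\le\dots\le\lambda_m$ having $p-k-n_0$ even terms and $k-n_1$ odd terms, where $n_0,n_1\ge0$. Put
$$x_j=a+\tfrac12(j-1+\lambda_j),$$
and give $x_j$ the colour $[\lambda_j]$. The chain is active if $m=0$ or $\operatorname{Re}x_m<0$. With $\lambda_0=0$, define for $\varepsilon=0,1$
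$$a_j^\varepsilon=a+\tfrac12\bigl(j-1+\lambda_{j-1}+[\lambda_{j-1}+\varepsilon]\bigr),$$
$$g_j^\varepsilon(s)=\Gamma(b\pm s)\Gamma(c\pm s)\prod_{i=1}^j\frac{(x_i^2-s^2)^{1-[\lambda_i+\varepsilon]}\;\Gamma\bigl(\frac{1+[\lambda_i+\varepsilon]}2-x_i\pm s\bigr)}{\Gamma(1-a_i^\varepsilon\pm s)},$$
$$E_\alpha(\lambda)=\frac{2^{p\alpha}}{\prod_{j=1}^p\Gamma(\alpha-p+j+\varepsilon_j)}\prod_{j=1}^m\frac{-2x_j\,g_{j-1}^{[\lambda_j]}(x_j)}{\Gamma(1-a_j^{[\lambda_j]}\pm x_j)}.$$
Removable singularities in $\alpha$ are removed; see (6.4).

**Theorem 2.4.** *There is a constant $C_{p,q,k}>0$ such that, for every real $\alpha$,*
$$\psi_\alpha=C_{p,q,k}\sum_{\lambda\ \text{active}}E_\alpha(\lambda)\int\Phi^k_{(x,s)}\prod_{j=1}^{p-m}\Gamma\bigl(a_{m+1}^{\varepsilon(j)}\pm s_j\bigr)\,g_m^{\varepsilon(j)}(s_j)\;d\omega_{n_0,n_1}(s),\tag{2.3}$$
*where $\varepsilon(j)$ is the colour of the integration variable $s_j$. If $\alpha$ satisfies (1.6), then (2.3) is the Plancherel formula of $T_{\alpha,k}$. For $\alpha>p-1$ all active chains contribute. For $\alpha=p-h$ with $1\le h\le p-k$, an active chain contributes exactly when $m\ge h$ and $\lambda_1=\dots=\lambda_h=0$.*

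The constant is evaluated in 6.3.

## 3. Moments

Fix $\theta>0$. For $f\in\mathbb C[s]^{W_n}$ and $a,b,c\in\mathbb C$ put
$$\Lambda^n_{a,b,c}(f)=\bigl(\mathcal D_f\,\Delta^{-2(a+b+(n-1)\theta)}\bigr)(0).$$
For $n=0$ let $\Lambda^0$ be the identity on constants.

**Lemma 3.1.** *In the setting of 1.2, every $f\in\mathbb C[s]^{W_r}$ belongs to $L^2(\nu)$, and $\int f\,d\nu=\Lambda^r_{a,b,c}(f)$ with $a,b,c$ given by (1.2).*

*Proof.* The enveloping algebra acts fibrewise on smooth vectors of a direct integral. So $T(D_f)\Xi$ is obtained from $\Xi$ by multiplication by $f(s)$. Hence $f\in L^2(\nu)$ and $\int f\,d\nu=(D_f\mathcal B)(1)$. Now apply (F1) and (1.4). ⊠

**Lemma 3.2.** *$\Lambda^n_{a,b,c}(f)$ is a symmetric polynomial in $a,b,c$. For $a,b,c>0$ it equals $\int f\,d\mu^n_{a,b,c}$.*

*Proof.* The operators $Y_j$ act on power series at $0$. They lower the order of vanishing by at most one and are affine in $b,c$. The Taylor coefficients of $\Delta^{-2A}$ are polynomials in $A$. So $\Lambda^n_{a,b,c}(f)$ is a polynomial.

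Let the multiplicities be positive and let $a$ be as large as required in (F3). These conditions define a nonempty open subset of $\mathbb R^3$. On it, (F2) and (F3) give
$$\Delta(t)^{-2(a+b+(n-1)\theta)}=\frac1{N_n}\int F_s(t)\prod_j\Gamma(a\pm s_j)\Gamma(b\pm s_j)\Gamma(c\pm s_j)\,d\omega_n(s).\tag{3.1}$$
The constant is found by putting $t=0$ and using (F4). By Stirling's formula the density decays like $e^{-\pi\sum|s_j|}$, up to a polynomial factor. Therefore (3.1) holds pointwise and may be differentiated under the integral sign.

Applying $\mathcal D_f$ and putting $t=0$, we get $\Lambda^n_{a,b,c}(f)=\int f\,d\mu^n_{a,b,c}$ on our open set. The integral is holomorphic and symmetric in $a,b,c$ when their real parts are positive. Both assertions follow. ⊠

## 4. Analytic continuation

**4.1. Crossing one wall.** Fix an integer $u\ge0$, a point $y_0\in i\mathbb R\setminus\{0\}$, and $0<\eta<\frac12\min(1,\theta)$. Let $H(y;s)$ be holomorphic for $y$ near $y_0$ and $|\operatorname{Re}s_j|<\eta$. Assume that it is $W_n$-invariant in $s$ and bounded by $\mathrm{const}\,(1+|s|)^Me^{-2\pi\sum|s_j|}$. For $\operatorname{Re}y\neq0$ put
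$$J(y)=\int H(y;s)\prod_{j=1}^n\Gamma(y-u\pm s_j)\,d\omega_n(s).$$

**Lemma 4.1.** *The function $J$ continues holomorphically from $\operatorname{Re}y>0$ to a neighbourhood of $y_0$. For $\operatorname{Re}y<0$ the continuation equals*
$$J(y)+\frac{-2y}{u!\,\Gamma(1+u-2y)}\int H(y;y,s)\prod_{j=1}^{n-1}\Gamma(y+\theta\pm s_j)\frac{(y^2-s_j^2)\,\Gamma(\theta-y\pm s_j)}{\Gamma(1-y+u\pm s_j)}\,d\omega_{n-1}(s).$$

*Proof.* For $y$ close to $y_0$, the only singularities of the integrand in the tube $|\operatorname{Re}s_j|<\eta$ are simple poles at $s_j=\pm y$. Let $L$ be the imaginary axis, indented inside the strip so as to pass to the left of $y_0$ and to the right of $-y_0$. The integral over $L^n$ is holomorphic near $y_0$ and equals $J(y)$ for $\operatorname{Re}y>0$. For $\operatorname{Re}y<0$ we have, in each variable,
$$\frac1{2\pi i}\int_L=\frac1{2\pi i}\int_{i\mathbb R}-\operatorname*{Res}_{y}+\operatorname*{Res}_{-y}.$$

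Expand the product of these $n$ operations. A term with two or more residues contains the factor $v(0)=0$. By $W_n$-invariance, the $2n$ terms with one residue are equal. Their number turns $1/(2^nn!)$ into $1/(2^{n-1}(n-1)!)$.

It remains to use $\Gamma(z-u)/\Gamma(z)=(-1)^u\,\Gamma(1-z)/\Gamma(1-z+u)$, which gives
$$-\operatorname*{Res}_{s=y}\frac{\Gamma(y-u\pm s)}{\Gamma(\pm2s)}=\frac{(-1)^u\,\Gamma(2y-u)}{u!\,\Gamma(\pm2y)}=\frac{-2y}{u!\,\Gamma(1+u-2y)}$$
and
$$\Gamma(y-u\pm s)\,v(y+s)\,v(y-s)=\Gamma(y+\theta\pm s)\frac{(y^2-s^2)\,\Gamma(\theta-y\pm s)}{\Gamma(1-y+u\pm s)}.\qquad⊠$$

**4.2. Continuation to all real $a$.**

**Proposition 4.2.** *Fix $b,c>0$. Let $f$ be entire and $W_n$-invariant, with polynomial growth in every tube $|\operatorname{Re}s|\le\mathrm{const}$. Suppose that for large real $a$ the integral $\int f\,d\mu^n_{a,b,c}$ equals an entire function $P(a)$. Then the equality holds for all real $a$.*

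*Proof.* Call the lines $\operatorname{Re}a=-j\theta-u$, with integers $0\le j<n$ and $u\ge0$, *walls*. They form a locally finite family. For complex $a$ off the walls, let $S_x(a)$ be the term of (2.1) attached to a chain $x$. Let $S(a)$ be the sum of these terms over the active chains.

Take $0<\eta<\frac12\min(1,\theta,b,c)$. By (2.2), $E(x)/N_n$ is holomorphic in $a$ for $\operatorname{Re}x_m<\eta$. For such $a$, the function $g_m(s)$ is holomorphic in $|\operatorname{Re}s|<\eta$. By Stirling's formula it decays there like $e^{-2\pi|s|}$ up to a polynomial factor, locally uniformly in $a$. So $S_x$ is holomorphic for $\operatorname{Re}x_m<\eta$, except possibly where $m<n$ and $\operatorname{Re}a_{m+1}$ is a nonpositive integer.

Let $a^0$ be a nonreal point of a wall. When $a$ crosses the wall from right to left, the chains that become active are those whose last entry $y$ is imaginary at $a^0$. They are exactly the extensions $(x,y)$, $y=a_{m+1}+u$, of those active chains $x$ for which $m<n$ and $\operatorname{Re}a_{m+1}=-u$ at $a^0$.

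Apply Lemma 4.1 to such a chain $x$, with $H=f(x,s)\prod_jg_m(s_j)$. Since $u!\,\Gamma(1+u-2y)=\Gamma(1-a_{m+1}\pm y)$, the lemma says that $S_x$ continues to $S_x+S_{(x,y)}$. The other terms are holomorphic at $a^0$. So the restrictions of $S$ to adjacent strips continue each other, and $S=P$ off the walls.

Finally, let $a$ be a real point of a wall. The chains active at $a$ are those active at $a+\epsilon$ for small $\epsilon>0$. Near $s=0$ on the imaginary axis,
$$\Bigl|\frac{\Gamma(\epsilon-u\pm s)}{\Gamma(\pm2s)}\Bigr|\le\mathrm{const}\cdot\frac{|s|^2}{\epsilon^2+|s|^2}\le \mathrm{const}.$$
Dominated convergence gives $S(a)=\lim_{\epsilon\downarrow0} S(a+\epsilon)=P(a)$. ⊠

Together with Lemma 3.2, this gives, for invariant polynomials $f$,
$$\Lambda^n_{a,b,c}(f)=\int f\,d\mu^n_{a,b,c}\qquad(a\in\mathbb R,\ b,c>0).\tag{4.1}$$

**4.3. Proof of Theorem 2.3.** By (F2) and dominated convergence, (3.1) persists for large $a$ when a multiplicity tends to zero and $b>0$. Apply Proposition 4.2 to $f(s)=F_s(t)$. ⊠

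**4.4. Reduction of rank.**

**Proposition 4.3.** *Let $0\le n<r$, $h=r-n$, and $a+b+(h-1)\theta=0$. For $f\in\mathbb C[s]^{W_r}$,*
$$\Lambda^r_{a,b,c}(f)=\Lambda^n_{\theta-b,\;\theta-a,\;c}\bigl(f(b,\,b+\theta,\dots,b+(h-1)\theta,\ \cdot\ )\bigr).$$

*Proof.* Both sides are polynomials in $b,c$. So we may assume $0<b<\theta$ and $c>0$, and use (4.1) in rank $r$.

Since $a+h\theta=\theta-b>0$, active chains have length $m\le h$. If $m<h$, then $E(x)/N_r$ contains the uncancelled factor $1/\Gamma(a+b+(h-1)\theta)=0$. If $m=h$, then by (2.2) it contains $(0)_{u_h}$, which vanishes unless $u_h=0$. Only the chain
$$x_j=a_j=a+(j-1)\theta=-b-(h-j)\theta,\qquad 1\le j\le h,$$
remains. For this chain $a_{h+1}=\theta-b$, and the product defining $g_h$ telescopes:
$$g_h(s)=\Gamma(b\pm s)\Gamma(c\pm s)\prod_{j=1}^h\frac{\Gamma(\theta-x_j\pm s)}{\Gamma(-x_j\pm s)}=\Gamma(\theta-a\pm s)\,\Gamma(c\pm s).$$
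The numbers $\theta-b$, $\theta-a$, $c$ are positive. By Lemma 3.2, the two sides of the asserted identity agree up to a factor independent of $f$. Taking $f=1$ shows that this factor is $1$. ⊠

## 5. Identification of the Plancherel measure

**5.1. Two uniqueness lemmas.**

**Lemma 5.1.** *Let $\mu,\nu$ be probability measures on a standard Borel space. Let $\mathcal A$ be an algebra of Borel functions that is closed under conjugation and contains a countable family separating points. Suppose that each $f\in\mathcal A$ is $\mu$-essentially bounded and $\nu$-integrable, with $\int f\,d\mu=\int f\,d\nu$. Then $\mu=\nu$.*

*Proof.* The $L^{2j}$-norms of $f$ with respect to $\mu$ and $\nu$ agree for all $j$. So $f$ is also $\nu$-essentially bounded. The joint distributions of finitely many elements of $\mathcal A$ under $\mu$ and $\nu$ thus have compact support and equal moments, and hence coincide. A countable separating family generates the Borel $\sigma$-algebra. ⊠

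**Lemma 5.2.** *Let $\mu,\nu$ be probability measures on $\mathcal S/W_r$ for which all invariant polynomials are integrable and have equal integrals. Suppose that $\operatorname{Re}s$ is bounded on the support of $\mu$, and that $\int e^{\epsilon|s|}d\mu<\infty$ for some $\epsilon>0$. Then $\mu=\nu$.*

*Proof.* Invariant polynomials with real coefficients are real on $\mathcal S$. Hence the identity map on invariant polynomials extends to an isometry $U$ from their closure $\mathcal P\subset L^2(\mu)$ into $L^2(\nu)$. Put
$$e_z(s)=\sum_{w\in W_r}e^{\langle ws,z\rangle},$$
where the pairing is bilinear. The map $z\mapsto e_z\in L^2(\mu)$ is holomorphic in the tube $|\operatorname{Im}z|<\epsilon/2$. Its Taylor coefficients at $0$ are invariant polynomials, so all its values lie in $\mathcal P$.

Let $Q\subset\mathcal S/W_r$ be compact. The maps $z\mapsto(Ue_z)|_Q$ and $z\mapsto e_z|_Q$ are holomorphic in the tube, with values in $L^2(Q,\nu)$, and have the same Taylor series. Therefore $Ue_z=e_z$ holds $\nu$-almost everywhere. In particular
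$$\int e_z\,d\nu=\langle Ue_z,U1\rangle=\int e_z\,d\mu.$$

For real $z$, the functions $e_z$ are real on $\mathcal S$ and bounded on the support of $\mu$. They span an algebra, since $e_ze_{z'}=\sum_we_{z+wz'}$. Those with rational $z$ separate $W_r$-orbits. Lemma 5.1 applies. ⊠

**5.2. Proof of Theorem 2.1.** First, $X_1>(n-1)\theta$. The entries $C$ and $r\theta$ clearly exceed $(n-1)\theta$. For $A$ and $B$ we use (1.1).

- In family H, each of $A,B$ is a nonnegative multiple of $\theta$ or exceeds $(r-1)\theta$. The minimality of $n$ gives the claim.
- In family I, the same is true of $A$, and $B>A$.
- In family II, either $A>B>(r-1)\theta$, or one of $A,B$ equals $n\theta$ and the other differs from it by $\theta/2$.

Hence $a'+b'>0$, and consequently $b'$, $c'$ and $a'+c'$ are positive.

Next we claim that, for $f\in\mathbb C[s]^{W_r}$,
$$\Lambda^r_{a,b,c}(f)=\Lambda^n_{a',b',c'}\bigl(f(y_1,\dots,y_{r-n},\,\cdot\,)\bigr).\tag{5.1}$$
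If $n=r$, then $(a',b',c')$ is a permutation of $(a,b,c)$, and Lemma 3.2 applies.

Let $n<r$. Interchanging $b$ and $c$ interchanges $A$ and $B$, so we may assume $A=n\theta$. Then Proposition 4.3 applies, and $y_j=b+(j-1)\theta$. The pairwise sums of $\theta-b$, $\theta-a$, $c$, increased by $(n-1)\theta$, are $r\theta$, $B$, $C$. So this triple is a permutation of $(a',b',c')$, and (5.1) follows.

Let $\mu$ be the measure described in the theorem. By Lemma 3.1, (5.1) and (4.1), it has the same moments as $\nu$. It is positive by the remark in 2.1. On its support every coordinate is real or imaginary, and the real parts are bounded. Its densities decay exponentially. Lemma 5.2 gives $\mu=\nu$.

Finally, the set of $s$ for which $\Phi_s$ is positive definite is closed, so it contains the support. ⊠

## 6. The vector-valued series

We return to the notation of 1.5 and 2.4 and prove Theorem 2.4.

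**6.1. The tempered spectrum.**

**Lemma 6.1.** *Among the series in Harish-Chandra's Plancherel formula for $\mathrm{SO}(p,q)$, only the principal series of 1.5 contains $V$.*

*Proof.* A cuspidal Levi subgroup has the form $\mathrm{GL}_1^{\,i}\times\mathrm{GL}_2^{\,j}\times\mathrm{SO}(p',q')$ with $q'-p'=q-p$. By Frobenius reciprocity, the inducing discrete series must have a compact type in common with $V$.

The subgroup $\mathrm{SO}(2)\subset\mathrm{GL}_2$ acts on $V$ with weights in $\{0,\pm1\}$. These do not occur in a discrete series, so $j=0$.

Suppose $p'\ge1$. Then a discrete series of $\mathrm{SO}(p',q')$ contains some $\wedge^{k'}\mathbb C^{p'}$, and so it occurs in the $L^2$-sections of the corresponding homogeneous bundle. There the Casimir operator, normalized by the form $\frac12\operatorname{tr}XY$, equals $-\nabla^*\nabla+k'(p'-k')$. By Kato's inequality, $\nabla^*\nabla$ is bounded below by the bottom $|\rho|^2$ of the scalar spectrum, and
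$$|\rho|^2\ge\bigl(\tfrac{p'+q'}2-1\bigr)^2\ge(p'-\tfrac12)^2>k'(p'-k').$$
So the Casimir eigenvalue is negative. But a discrete series of a linear group has the infinitesimal character of a finite-dimensional representation, whose Casimir eigenvalue is nonnegative. Hence $p'=0$.

The characters of $\{\pm1\}^p$ that occur in $V$ are all conjugate to the one used in 1.5. ⊠

The Plancherel density of this series is a product of rank one densities ([HC]; [Kn, Ch. XIV]). A root $t_j$ contributes the spherical density of $\mathrm{SO}(1,q-p+1)$. A root $t_i\pm t_j$ contributes the even or odd density of $\mathrm{SL}(2,\mathbb R)$, according as the two colours agree or differ. With $s_i\pm s_j=iy$, these two densities are
$$y\tanh\pi y=v(iy),\qquad y\coth\pi y=v^*(iy).$$
For large $\alpha$ the function $\psi_\alpha$ belongs to the Schwartz space, and so
$$\psi_\alpha=\mathrm{const}\int\widehat\psi_\alpha(s)\,\Phi^k_s\prod_{j=1}^p\Gamma(b\pm s_j)\Gamma(c\pm s_j)\,d\omega_{p-k,k}(s).\tag{6.1}$$
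Here $\widehat\psi_\alpha(s)=\int_G\psi_\alpha(g)\Phi^k_s(g^{-1})\,dg$. Throughout this section, constants are positive and independent of $\alpha$.

**6.2. The transform of $\psi_\alpha$.** Write the quadratic form as $2\xi\cdot\xi'-|w|^2$ on $\mathbb R^p\oplus\mathbb R^{q-p}\oplus\mathbb R^p$. The solvable Iwasawa subgroup, which we identify with $G/K$, consists of the matrices
$$\begin{pmatrix}1&\sqrt2L&LL^T+S\\0&1&\sqrt2L^T\\0&0&1\end{pmatrix}\operatorname{diag}\bigl(\mathsf t,\,1,\,(\mathsf t^T)^{-1}\bigr),$$
where $S$ is skew-symmetric and $\mathsf t$ is lower triangular with positive diagonal. The block $\mathsf a$ of such a matrix is half the sum of its four corner blocks:
$$\mathsf a=\tfrac12(1+R)(\mathsf t^T)^{-1},\qquad R=\mathsf t\mathsf t^T+LL^T+S.$$

Let $M_j(\cdot)$ denote the leading principal minor of order $j$. Let $\Psi_0$ be the diagonal entry of $\Psi$ at the vector $e_{p-k+1}\wedge\dots\wedge e_p$. Put $\sigma_j=\alpha+\varepsilon_j$ and $\sigma_{p+1}=0$. Jacobi's formula for the minors of an inverse matrix gives
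$$\Psi_0=M_{p-k}(\mathsf a)\,(\det\mathsf a)^{-\alpha-1}=\prod_{j=1}^p(2\mathsf t_{jj})^{\sigma_j}\,M_j(1+R)^{\sigma_{j+1}-\sigma_j}.$$
The integral formula for matrix elements of the principal series gives
$$\widehat\psi_\alpha(s)=\mathrm{const}\int_{G/K}\Psi_0\prod_j\mathsf t_{jj}^{\,\rho_j-2s_j},\qquad\rho_j=\tfrac{q-p}2+j-1.$$

We now use Neretin's B-integral ([N2]; [N1, Theorem 3.1]). If the real parts of $\kappa_j$ and $\sigma_j-\kappa_j$ are large, then
$$\int_{G/K}\prod_j\mathsf t_{jj}^{2\kappa_j}M_j(1+R)^{\sigma_{j+1}-\sigma_j}=\mathrm{const}\prod_j\frac{\Gamma(\kappa_j-\frac{q+j}2+1)\,\Gamma(\sigma_j-\kappa_j-\frac{p-j}2)}{\Gamma(\sigma_j-p+j)}.$$
With $\kappa_j=\frac12(\sigma_j+\rho_j)-s_j$ this becomes
$$\widehat\psi_\alpha(s)=\mathrm{const}\cdot2^{p\alpha}\prod_{j=1}^p\frac{\Gamma(a+\frac12\varepsilon_j\pm s_j)}{\Gamma(\alpha-p+j+\varepsilon_j)}.\tag{6.2}$$
Formulas (6.1) and (6.2) prove (2.3) for large $\alpha$, when only the empty chain is active.

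**6.3. Continuation.** We follow the proof of Proposition 4.2 with $f(s)=\Phi^k_s(g)$. This function is entire, and it is bounded when $\operatorname{Re}s$ is bounded. The walls are now $\operatorname{Re}a=0,-\frac12,-1,\dots$. Two points need checking.

*The wall crossing.* Since $a^0_{m+1}-a^1_{m+1}=\pm\frac12$, poles of at most one colour $\varepsilon$ reach the imaginary axis at a given wall. They lie at $\pm y$, where $y=a^\varepsilon_{m+1}+u$. This extends the chain by
$$\lambda_{m+1}=\lambda_m+[\lambda_m+\varepsilon]+2u,$$
and every extension of a coloured chain arises exactly once in this way.

Apply Lemma 4.1 to the variables of colour $\varepsilon$, including the integration over the other variables in $H$. For the other colour $\varepsilon'$, the number $y+\frac12-a^{\varepsilon'}_{m+1}$ is a nonnegative integer. The reflection formula therefore gives
$$\Gamma(a^{\varepsilon'}_{m+1}\pm s)\,v^*(y+s)\,v^*(y-s)=\Gamma(y+1\pm s)\,\frac{\Gamma(1-y\pm s)}{\Gamma(1-a^{\varepsilon'}_{m+1}\pm s)}.\tag{6.3}$$
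For the extended chain, $a^{\varepsilon}_{m+2}=y+\frac12$ and $a^{\varepsilon'}_{m+2}=y+1$. So Lemma 4.1 and (6.3) produce exactly its term in (2.3).

*The coefficients.* In the range where $\lambda$ is active, and slightly beyond it, the only factors of $E_\alpha(\lambda)$ that can have poles are $\Gamma(b+x_j)\Gamma(c+x_j)$. By the duplication formula this product equals $\sqrt\pi\,2^{1-z}\,\Gamma(z)$ with $z=\alpha-p+j+\lambda_j$. At most $p-k$ of the $\lambda_j$ vanish, so $\lambda_j\ge\varepsilon_j$. Hence $E_\alpha(\lambda)$ is the product of the entire function
$$\prod_{j\le m}(\alpha-p+j+\varepsilon_j)_{\lambda_j-\varepsilon_j}\;\prod_{j>m}\frac1{\Gamma(\alpha-p+j+\varepsilon_j)}\tag{6.4}$$
and a factor holomorphic in that range.

Since $b>0$, the passage to real points of the walls is unchanged. Thus (2.3) holds for all real $\alpha$.

*Remark.* At $\alpha=-1$, (6.4) vanishes unless $m=p$ and $\lambda_p=1$, that is, unless $\lambda=(\varepsilon_1,\dots,\varepsilon_p)$. Evaluating (2.3) at the identity gives $C_{p,q,k}=1/E_{-1}(\varepsilon_1,\dots,\varepsilon_p)$.

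**6.4. Positive definiteness.** For real $\alpha$ and an active chain, the factor accompanying (6.4) is positive. This follows from $x_1<\dots<x_m<0$ and from $a_i^{[\lambda_j]}\le x_j$ for $i\le j$.

If $\alpha>p-1$, then (6.4) is positive. Let $\alpha=p-h$ with $1\le h\le p-k$. The factor with $j=h$ vanishes unless $m\ge h$ and $\lambda_h=0$. In that case the factors with $j\le h$ equal $1$, and the others are positive.

So under (1.6), formula (2.3) reads $\psi_\alpha=\int\Phi^k_s\,d\mu(s)$, where $\mu$ is a probability measure with the components stated in the theorem. On its support each $s_j$ is real or imaginary. Therefore $\overline{\Phi^k_s(g^{-1})}=\Phi^k_{-\bar s}(g)=\Phi^k_s(g)$ there.

Regard $\mu$ and $\nu$ as measures on the set of functions $\Phi=\Phi_s^k$ satisfying $\overline{\Phi(g^{-1})}=\Phi(g)$. This set is $\sigma$-compact in $C(G)$, hence a standard Borel space. For $K$-central $\varphi\in C_c(G)$ put $\widehat\varphi(\Phi)=\int_G\varphi\,\Phi$.

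Since $V$ has multiplicity one, $\widehat\varphi(\Phi)$ is the scalar by which $\varphi$ acts on $V$. So the functions $\widehat\varphi$ form an algebra. It is closed under conjugation and contains a countable separating family. Each $\widehat\varphi$ is bounded on the support of $\mu$, because $\operatorname{Re}s$ is bounded there. By Fubini's theorem,
$$\int\widehat\varphi\,d\mu=\int_G\varphi\,\psi_\alpha=\int\widehat\varphi\,d\nu .$$
Lemma 5.1 gives $\mu=\nu$, and Theorem 2.4 is proved. ⊠
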